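\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{klemma}{Key Lemma}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{mcorollary}[mtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Ob}{\bar{\mathscr{O}}}

\title[Asymptotic finite type invariants]{On the existence of asymptotic finite type invariants of volume-preserving vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 57K16; Secondary: 37C10, 37A30, 76W05}
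\keywords{volume-preserving fields, asymptotic invariants, configuration space integrals, angle forms}

\begin{document}

\begin{abstract}
A theorem of Komendarczyk and Voli\'c states that the Bott--Taubes integrals, and hence finite type knot invariants, have asymptotic values along the flow of a nonvanishing divergence-free field on a compact domain in $3$-space. We give a short proof. The singular integrals are bounded by B\'ezout's inequality, and their limits are computed from Birkhoff's theorem. The argument yields bounded almost everywhere convergence and a formula for the limit.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth vector field on a compact connected domain $\cS\subset\R^3$, tangent to $\partial\cS$, whose flow $\phi_t$ preserves a volume form $\mu$. The vorticity of an ideal fluid and the magnetic field of an ideal plasma are of this kind. They are transported by volume-preserving diffeomorphisms, so one looks for quantities which such diffeomorphisms leave unchanged \cite{AK}. The classical example is the helicity $\mathscr H(X)$, which Arnold \cite{Ar} identified with an average linking number of long orbits.

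Arnold's procedure applies to other functions $\mathscr F$ of knots. One closes the orbit piece $\mathscr O_T(x)=\{\phi_t x: 0\le t\le T\}$ by a short path to get a knot $\Ob_T(x)$. The \emph{asymptotic value of order $m$} of $\mathscr F$ is then
\begin{equation}\label{eq:asymp}
\lim_{T\to\infty}\frac1{T^m}\int_\cS \mathscr F(\Ob_T(x))\,d\mu(x),
\end{equation}
if this limit exists. We are concerned with the configuration space integrals $I_D$ of Bott and Taubes \cite{BT}, indexed by trivalent diagrams $D$, and with the finite type invariants
\begin{equation}\label{eq:VW}
V_W=\sum_{\deg D=n}a_D\,I_D+b\,I_{D_1}
\end{equation}
attached to primitive weight systems $W$ of degree $n$ (see Section~\ref{sec:integrals}). Here $D_1$ is the diagram with one chord. Write $k(D)$ for the number of circle vertices of $D$, and $V_{W^{2n}}$ for the sum of the terms of \eqref{eq:VW} with $k(D)=2n$. This includes the last term only when $n=1$.

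Two conventions are needed for \eqref{eq:asymp} to make sense. First, if $x$ is periodic with period at most $T$, then $\mathscr O_T(x)$ is already a knot, and we take this knot, traversed once, as $\Ob_T(x)$. Second, the short paths must be restricted. In \cite{KV} they are geodesics of a suitable metric with the corners rounded, and the property invoked is a bound on their length. That property alone is not enough: tying $\lceil T^5\rceil$ tiny trefoils into each path keeps the lengths bounded and makes the order four limit of the Casson invariant infinite. We use paths which are piecewise polynomial, of bounded complexity, in one of finitely many flow boxes (Definition~\ref{def:short}). Such \emph{systems of short paths} exist for every nonvanishing $X$, and diffeomorphisms preserve the class. Other closing rules are discussed in Remark~\ref{rem:conventions}.

Our purpose is to give a short proof of the main theorem of \cite{KV}, in the following form.

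\begin{mtheorem}\label{thm:main}
Suppose that $X$ has no zeros, and fix any system of short paths.
\begin{itemize}
\item[$(i)$] For every diagram $D$, the asymptotic value of $I_D$ of order $k=k(D)$ exists. In fact the functions $T^{-k}I_D(\Ob_T(x))$, $T\ge1$, are uniformly bounded and converge almost everywhere to a function $\bar\lambda_D(x)$ which does not depend on the short paths.
\item[$(ii)$] For every $V_W$ of type $n$, the asymptotic value $\mathscr V_W(X)$ of order $2n$ exists and coincides with that of $V_{W^{2n}}$.
\item[$(iii)$] $\mathscr V_W(g_*X)=\mathscr V_W(X)$ for every $\mu$-preserving diffeomorphism $g$ of $\R^3$ isotopic to the identity.
\end{itemize}
\end{mtheorem}

The proof also evaluates the invariant.

\begin{mcorollary}\label{cor:formula}
There is a constant $c_W$, independent of $X$, such that
\[
\mathscr V_W(X)=c_W\int_\cS\bar\lambda_{D_1}(x)^n\,d\mu(x).
\]
If $X$ is ergodic and $\mu(\cS)=1$, then $\mathscr V_W(X)=c_W\,\mathscr H(X)^n$.
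\end{mcorollary}

The ergodic case is due to Baader and March\'e \cite{BM}, and is also treated in \cite{KV}. The argument of \cite{BM} combines Gauss diagram formulas with the knot projections built by Gambaudo and Ghys \cite{GG} for the asymptotic signature, and does not concern the integrals $I_D$. Coles \cite{Co} obtained related asymptotics for periodic orbits of Axiom~A flows. Dehornoy \cite{De} surveys the subject.

As in \cite{KV}, and in \cite{CI} for the linking number, the main point is a uniform bound for the integral over a product of short orbit segments. In \cite{KV} this is approached by lifting the segments to the Fulton--MacPherson compactification and estimating volumes in metrics built on the blowups. The limit is then studied through holonomy invariant measures of a foliation of $\cS^k$. We use none of these tools. Once the segments are straightened, the integrand is dominated by products of angle forms $d\arg(a+ib)$, and such products are integrated by counting solutions of polynomial equations. This one estimate handles all collisions, the behavior at infinity and the short paths. It also shows that the segment integral is continuous off a null set, so that the ordinary Birkhoff theorem gives the limit. From knot theory we need only the isotopy invariance of \eqref{eq:VW}, which underlies the statement itself.

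Several ingredients come from elsewhere. Products of angle forms appear in work of Kontsevich \cite{Ko} and Khovanskii \cite{Kh}, and Thurston \cite{Th} interprets configuration space integrals as counts of preimages. The passage to the limit for a bounded, almost everywhere continuous kernel is the argument behind the ergodic theorem for $U$-statistics of Aaronson et al.\ \cite{AB}. The ordering of the times is accounted for by the volume of a simplex, as in \cite{BM}.

\section{Some properties of angle forms}\label{sec:angle}

An \emph{angle form} of degree at most $d$ on $\R^N$ is a $1$-form
\[
\alpha=d\arg(a+ib)=\frac{a\,db-b\,da}{a^2+b^2},
\]
where $a,b$ are real polynomials of degree at most $d$. We set $\alpha=0$ where $a=b=0$. Recall B\'ezout's inequality: $N$ polynomials of degree at most $d$ on $\R^N$ have at most $d^N$ common zeros at which their differentials are independent \cite[\S11.5]{BCR}.

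\begin{lemma}\label{lem:bezout}
Angle forms $\alpha_1,\dots,\alpha_N$ of degree at most $d$ satisfy
\[
\int_{\R^N}|\alpha_1\wedge\dots\wedge\alpha_N|\le(\pi d)^N .
\]
\end{lemma}

\begin{proof}
On the open set where no $a_j+ib_j$ vanishes, the arguments of these functions define a map to $(\R/\pi\Z)^N$. By the area formula, our integral equals the integral over $c\in(\R/\pi\Z)^N$ of the number of regular preimages of $c$. Such a preimage is a common zero of the polynomials $b_j\cos c_j-a_j\sin c_j$. Their differentials there are $\pm|a_j+ib_j|\,\alpha_j$, which are independent. So there are at most $d^N$ regular preimages.
\end{proof}

For distinct $u,v\in\R^3$ put $w=v-u$ and $h(u,v)=w/|w|$. We consider nine angle forms of degree one in the variables $(u,v)$:
\begin{equation}\label{eq:nine}
d\arg(w_l+iw_m)\ \ (l<m),\qquad d\arg(1+iu_l),\qquad d\arg(1+iv_l),
\end{equation}
where $l,m\in\{1,2,3\}$. For $R\ge1$, let $\cG_R$ be the set of $C^2$ diffeomorphisms $\Psi$ of $\R^3$ which are the identity outside the ball $|u|\le R$ and satisfy $|D\Psi|,|D\Psi^{-1}|,|D^2\Psi|\le R$.

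\begin{lemma}\label{lem:gauss}
If $\Psi\in\cG_R$, then each component of $d\bigl(h(\Psi u,\Psi v)\bigr)$ is a linear combination of the forms \eqref{eq:nine}, with coefficients bounded in terms of $R$ alone.
\end{lemma}

\begin{proof}
Call a vector-valued $1$-form \emph{controlled} if its components are such combinations. Put $\theta=w/|w|$. The forms
\[
d\theta=\frac{w\times dw}{|w|^2}\times\theta,\qquad \frac{du}{1+|u|^2},\qquad\frac{dv}{1+|v|^2}
\]
are controlled, since $w_l\,dw_m-w_m\,dw_l=(w_l^2+w_m^2)\,d\arg(w_l+iw_m)$ and $du_l=(1+u_l^2)\,d\arg(1+iu_l)$.

Let $M=(\Psi v-\Psi u)/|w|$. Then $h(\Psi u,\Psi v)=M/|M|$ and $|M|\ge1/R$, so it suffices to show that $dM$ is controlled. Up to exchanging $u$ and $v$, there are three cases.

If $|u|,|v|>R$, then $M=\theta$.

If $|u|,|v|\le2R$, then $du$ and $dv$ are controlled. Moreover $M=A\theta$, where the matrix $A=\int_0^1D\Psi(u+tw)\,dt$ and its first derivatives are bounded.

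If $|u|\le R$ and $|v|>2R$, then $du$ is controlled and $M=\theta-G(u)/|w|$, where $G=\Psi-\mathrm{id}$. Hence
\[
dM=d\theta-\frac{DG(u)\,du}{|w|}+G(u)\,\frac{\theta\cdot(dv-du)}{|w|^2}.
\]
This is controlled because $G$ and $DG$ are bounded and $|w|\ge|v|/2\ge1$.
\end{proof}

\section{Configuration space integrals}\label{sec:integrals}

A \emph{trivalent diagram} $D$ of degree $n$ consists of an oriented circle, $k\ge1$ vertices on it, $s=2n-k$ free vertices, and edges joining distinct vertices. Each circle vertex meets one edge and each free vertex meets three. Thus there are $N/2$ edges, where $N=k+3s$. If $s=0$, then $D$ is a \emph{chord diagram}. Number the circle vertices first, and let $\omega$ be the standard area form of $S^2$, normalized to have total area one. On configurations $(x_1,\dots,x_{2n})$ of distinct points of $\R^3$ we have the $N$-form
\[
\omega_D=\bigwedge_{\text{edges }(i,j)}h(x_i,x_j)^*\omega .
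\]
For a knot $K$, the number $I_D(K)$ is the integral of $\omega_D$ over the configurations whose first $k$ points lie on $K$ in the cyclic order given by $D$. Compactifying this space, as is customary, adds only a null set. Orientation conventions affect only a sign depending on $D$. We choose them so that $I_{D_1}$ is the writhe.

\begin{theorem}[\cite{AF,Th}]\label{thm:AF}
Each primitive weight system $W$ of degree $n$ determines real numbers $a_D$ and $b$ for which \eqref{eq:VW} is an isotopy invariant of smooth knots, of type $n$.
\end{theorem}

We shall cut $I_D$ into pieces. Let $\gamma=(\gamma_1,\dots,\gamma_k)$ be a tuple of arcs $\gamma_i\colon J_i\to\R^3$, which may meet or coincide. Let $\Omega_\gamma$ be the pullback of $\omega_D$ to $J_1\times\dots\times J_k\times(\R^3)^s$ by
\[
(t,u)\longmapsto\bigl(\gamma_1(t_1),\dots,\gamma_k(t_k),u_1,\dots,u_s\bigr),
\]
set equal to zero where two of these points coincide. For a Borel set $A\subset J_1\times\dots\times J_k$, put
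\[
I_D(\gamma,A)=\int_{A\times(\R^3)^s}\Omega_\gamma .
\]
Call $\gamma$ \emph{$R$-tame} if $\gamma_i=\Psi\circ P_i$ for a single $\Psi\in\cG_R$ and polynomial arcs $P_i$ of degree at most $R$.

\begin{proposition}\label{prop:bound}
Let $\gamma$ be $R$-tame.
\begin{itemize}
\item[$(a)$] $\int|\Omega_\gamma|\le C$, where $C$ depends only on $D$ and $R$.
\item[$(b)$] Suppose the $\gamma_i$ are restrictions of a $C^2$ embedding $K$ of a compact $1$-manifold, possibly disconnected or with boundary. If $K_m\to K$ in $C^2$, and $\gamma^m$ is the tuple of corresponding restrictions of $K_m$, then $I_D(\gamma^m,A)\to I_D(\gamma,A)$.
\end{itemize}
\end{proposition}

\begin{proof}
$(a)$ Substitute $\Psi(u_j)$ for each free variable $u_j$. This change of variables preserves orientation. It turns $\Omega_\gamma$ into the pullback of $\bigwedge h(\Psi x_i,\Psi x_j)^*\omega$ by the polynomial map
\[
(t,u)\mapsto(P_1(t_1),\dots,P_k(t_k),u).
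\]
Under this map, the forms \eqref{eq:nine} for the various edges pull back to a list of $9N/2$ angle forms on $\R^N$ of degree at most $R$. By Lemma~\ref{lem:gauss}, the new integrand is bounded in absolute value by
\begin{equation}\label{eq:majorant}
C(D,R)\sum|\alpha_1\wedge\dots\wedge\alpha_N|,
\end{equation}
where the sum is over $N$-tuples from that list. Now apply Lemma~\ref{lem:bezout}. Note that the sum in \eqref{eq:majorant} does not involve $\Psi$.

$(b)$ Regard $K_m-K$ as a function on the image of $K$. Using a fixed set of submanifold charts and a partition of unity, extend these functions to $G_m\colon\R^3\to\R^3$, supported in a fixed ball and tending to $0$ in $C^2$. Put $\Psi_m=(\mathrm{id}+G_m)\circ\Psi$. Then $\gamma^m_i=\Psi_m\circ P_i$, and for large $m$ all $\Psi_m$ lie in one class $\cG_{R'}$. Make the substitution of $(a)$ with $\Psi_m$. The resulting integrands converge pointwise to the one for $\Psi$, and they are dominated by a fixed multiple of \eqref{eq:majorant}. The claim follows by dominated convergence.
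\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:formula}}

Extend $X$ to a nonvanishing field on a neighborhood $U$ of $\cS$. A \emph{flow box} is an orientation-preserving embedding $\psi$ into $U$ of a neighborhood of a closed rectangular box $B\subset\R^3$, such that $\psi^*X=e:=(0,0,1)$.

\begin{lemma}\label{lem:straight}
Given $k$, $d$ and a flow box $\psi$, there are $\delta>0$ and $R$ with the following property. A $k$-tuple of arcs is $R$-tame whenever each of its members is either an orbit segment in $\cS$ of duration at most $\delta$, or has the form $\psi\circ P$ with $P$ a polynomial arc in $B$ of degree at most $d$.
\end{lemma}

\begin{proof}
By the disc theorem \cite{Pa}, an orientation-preserving embedding of a neighborhood of $B$ agrees near $B$ with a compactly supported diffeomorphism of $\R^3$. Let $\Psi_0$ be such a diffeomorphism for $\psi$. The field $Y=\Psi_0^*X$ is constant near $B$.

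Fix $(y_1,\dots,y_k)\in\cS^k$, and let $q$ be one of the points $\Psi_0^{-1}(y_i)$ lying outside $B$. Since $Y(q)\ne0$, there is a local diffeomorphism $\eta$ with $\eta(q)=q$ and $D\eta(q)=\mathrm{id}$ such that $\eta^*Y$ is constant. Cutting off $\eta-\mathrm{id}$ in a small ball about $q$ gives a map $C^1$-close to the identity, hence a diffeomorphism, which equals $\eta$ near $q$. Choose the balls for the distinct points $q$ disjoint from one another and from $B$, and precompose $\Psi_0$ with these diffeomorphisms.

We obtain a compactly supported diffeomorphism $\Psi$ which equals $\psi$ on $B$, and such that $\Psi^*X$ is constant near every $\Psi^{-1}(y_i)$. So all sufficiently short orbit segments starting near the $y_i$ are images of affine arcs under $\Psi$. Since $\cS^k$ is compact, finitely many maps $\Psi$ and one $\delta$ serve all tuples.
\end{proof}

\subsection{Key Lemma}

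Fix $D$, and let $k=k(D)$. For $y\in\cS^k$, insert $X(y_1),\dots,X(y_k)$ into $\omega_D$ at the circle vertices and integrate over the free vertices. Call the result $f_D(y)$. We set $f_D(y)=0$ if two of the $y_i$ coincide or the integral does not converge absolutely. For $t\in\R^k$ write $\phi_t y=(\phi_{t_1}y_1,\dots,\phi_{t_k}y_k)$. Lemma~\ref{lem:straight} and Proposition~\ref{prop:bound}$(a)$ give $\delta$ and $C$ such that
\begin{equation}\label{eq:cube}
\int_{[0,\delta]^k}|f_D(\phi_t y)|\,dt\le C\qquad\text{for all }y\in\cS^k .
\end{equation}
We take $\delta$ smaller than the period of every closed orbit.

Let $\Delta\subset[0,1]^k$ be the set of tuples in the cyclic order given by $D$. It is a union of $k$ simplices, of total volume $1/(k-1)!$. The part of $I_D$ in which all circle vertices lie on the orbit piece is
\[
J_T(x)=\int_{T\Delta}f_D(\phi_{t_1}x,\dots,\phi_{t_k}x)\,dt .
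\]
Apply Birkhoff's theorem to a countable dense set of continuous functions. It shows that for almost every $x$ there is an invariant probability measure $\nu_x$ on $\cS$ with
\begin{equation}\label{eq:birkhoff}
\frac1T\int_0^T\varphi(\phi_tx)\,dt\longrightarrow\int\varphi\,d\nu_x\qquad\text{for all }\varphi\in C(\cS).
\end{equation}

\begin{klemma}
For almost every nonperiodic $x$, the function $f_D$ is $\nu_x^k$-integrable, and
\begin{equation}\label{eq:lambda}
\lim_{T\to\infty}\frac{J_T(x)}{T^k}=\lambda_D(x):=\frac1{(k-1)!}\int_{\cS^k}f_D\,d\nu_x^k .
\end{equation}
\end{klemma}

\begin{proof}
Let $E$ be the set of nonperiodic points, an invariant Borel set. Integrating \eqref{eq:birkhoff} over $E$ gives $\int_E\nu_x\,d\mu(x)=\mu|_E$. Hence $\nu_x(E)=1$ for almost every $x\in E$. Fix such an $x$ and put $\nu=\nu_x$. Then $\nu$ vanishes on every orbit. Indeed, periodic orbits miss $E$, and a nonperiodic orbit is a disjoint union of infinitely many segments of equal mass.

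Consider the moving average
\[
F(y)=\delta^{-k}\int_{[0,\delta]^k}f_D(\phi_ty)\,dt ,
\]
which is bounded by \eqref{eq:cube}. By Fubini's theorem, $\delta^kF(y)=I_D(\gamma,[0,\delta]^k)$ for the orbit segments $\gamma_i(t)=\phi_ty_i$. So Proposition~\ref{prop:bound}$(b)$ shows that $F$ is continuous at every $y$ for which these $k$ segments are disjoint. At any other $y$, two of the $y_i$ lie on the same orbit. Therefore $F$ is continuous $\nu^k$-almost everywhere. Also, $\nu^k$ is invariant under each $\phi_t$, $t\in\R^k$, so \eqref{eq:cube} shows that $f_D$ is integrable and $\int F\,d\nu^k=\int f_D\,d\nu^k$.

Replacing $f_D$ by $F$ in $J_T(x)$ amounts to averaging over the translates of $T\Delta$ by vectors in $[0,\delta]^k$. Each translate differs from $T\Delta$ only within bounded distance of the boundary of $T\Delta$, a region covered by $O(T^{k-1})$ cubes of side $\delta$. Thus, by \eqref{eq:cube},
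\begin{equation}\label{eq:smoothed}
\frac{J_T(x)}{T^k}=\int_\Delta F(\phi_{r_1T}x,\dots,\phi_{r_kT}x)\,dr+O(1/T).
\end{equation}

Let $\rho_T$ be the image of Lebesgue measure on $[0,1]$ under the map $r\mapsto(r,\phi_{rT}x)$ into $[0,1]\times\cS$. By \eqref{eq:birkhoff},
\[
\int_a^b\varphi(\phi_{rT}x)\,dr\longrightarrow(b-a)\int\varphi\,d\nu\qquad(0\le a<b\le1).
\]
So $\rho_T$ converges weakly to $\rho=dr\times\nu$, and hence $\rho_T^k$ converges weakly to $\rho^k$. The integral in \eqref{eq:smoothed} is the $\rho_T^k$-integral of $\mathbf 1_\Delta(r)F(y)$. This function is bounded and continuous $\rho^k$-almost everywhere, and weak convergence implies convergence of the integrals of such functions \cite[\S2]{Bi}. The limit is $\operatorname{vol}(\Delta)\int F\,d\nu^k$, which is \eqref{eq:lambda}.
\end{proof}

\subsection{Short paths}

Let $\tau(x)\in(0,\infty]$ be the least period of $x$. Recall that $\Ob_T(x)$ is the closed orbit of $x$ when $T\ge\tau(x)$.

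\begin{definition}\label{def:short}
A \emph{system of short paths} consists of finitely many flow boxes, an integer $d$, and, whenever $0<T<\tau(x)$, an arc $\sigma$ from $\phi_Tx$ to $x$ depending measurably on $x$. We require that:
\begin{enumerate}
\item $\sigma=\psi\circ P$, where $\psi$ is one of the flow boxes and $P$ is a path in its box $B$ made of at most $d$ polynomial arcs of degree at most $d$;
\item $\mathscr O_T(x)$ followed by $\sigma$ is a $C^2$ embedded circle, denoted $\Ob_T(x)$.
\end{enumerate}
\end{definition}

Like the straight segments of \cite{BM}, these paths may leave $\cS$, but $U$ can be as small as we wish. An invariant is evaluated on a $C^2$ knot by taking its value on any $C^1$-close smooth knot.

\begin{lemma}\label{lem:exist}
Systems of short paths exist.
\end{lemma}

\begin{proof}
Any two points of $\cS$ lie inside a common flow box. To see this, take an embedded arc $c$ in $U$ having both as interior points. The directions $\pm X$ have codimension two in the sphere of directions, so a small perturbation keeps the two points on $c$ and makes $c$ nowhere tangent to $X$. The map
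\[
(r_1,r_2,t)\longmapsto\phi_t\bigl(c(r_1)+r_2\,X(c(r_1))\times c'(r_1)\bigr)
\]
is injective and has positive Jacobian along the segment $r_2=t=0$. It therefore restricts to a thin flow box. By compactness of $\cS\times\cS$, finitely many boxes suffice for all pairs.

Given $T<\tau(x)$, choose one of these boxes with $p=\psi^{-1}(\phi_Tx)$ and $q=\psi^{-1}(x)$ in the interior of $B$. Let $P(t)=\sum_{l=0}^7\beta_l(t)\,c_l$ for $0\le t\le1$, where $\beta_l(t)=\binom7l t^l(1-t)^{7-l}$ and
\[
(c_0,\dots,c_7)=(p,\ p+\varepsilon e,\ p+2\varepsilon e,\ v,\ w,\ q-2\varepsilon e,\ q-\varepsilon e,\ q).
\]
Here $\varepsilon>0$, $v$ and $w$ are such that all $c_l$ are interior to $B$. The path $P$ runs from $p$ to $q$ and stays in $B$ by convexity. At both ends it has velocity $7\varepsilon e$ and acceleration zero. After a linear change of time, $\psi\circ P$ thus closes up the orbit piece to a $C^2$ curve.

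In the box, the orbit piece lies on countably many vertical lines. So the closed curve is embedded unless, for some distinct $t,t'\in(0,1)$, the point $P(t)$ lies on one of these lines, or $P(t)=P(t')$, or $P'(t)=0$. On $(0,1)$ we have $\beta_3>0$ and $\beta_4/\beta_3=t/(1-t)$, so $(\beta_3,\beta_4)$ is an injective immersion avoiding the origin. Each of the three events therefore confines $(v,w)\in\R^6$ to countably many smooth families of affine subspaces of codimension three, each family having at most two parameters. Hence almost every $(v,w)$ gives a knot.

Finally, being a knot is an open condition on $(x,v,w)$. Enumerate the choices of a box and of rational $\varepsilon,v,w$, and take the first that works. This choice is a Borel function of $x$.
\end{proof}

\begin{lemma}\label{lem:short}
For any system of short paths, uniformly in $x\in\cS$ and $T\ge1$, we have
\[
I_D(\Ob_T(x))=O(T^k),
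\]
and, if $T<\tau(x)$,
\[
I_D(\Ob_T(x))=J_T(x)+O(T^{k-1}).
\]
Moreover, formula \eqref{eq:VW} holds on the knots $\Ob_T(x)$.
\end{lemma}

\begin{proof}
Take $\delta$ and $R$ from Lemma~\ref{lem:straight} for all the boxes of the system. Cut $\Ob_T(x)$ into $O(T)$ orbit segments of duration at most $\delta$ and the at most $d$ pieces of $\sigma$. Then $I_D(\Ob_T(x))$ is a sum of $O(T^k)$ terms $I_D(\gamma,A)$, one for each $k$-tuple $\gamma$ of pieces. Every such tuple is $R$-tame, so the terms are uniformly bounded by Proposition~\ref{prop:bound}$(a)$. Only $O(T^{k-1})$ tuples contain a piece of $\sigma$. When $T<\tau(x)$, the remaining terms add up to $J_T(x)$.

For the last statement, approximate $\Ob_T(x)$ in $C^2$ by smooth knots $K_m$. Proposition~\ref{prop:bound}$(b)$, applied to each term of the sum, gives $I_D(K_m)\to I_D(\Ob_T(x))$ for every $D$. Since $V_W(K_m)=V_W(\Ob_T(x))$ for large $m$, we can pass to the limit in \eqref{eq:VW}.
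\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
$(i)$ The uniform bound is in Lemma~\ref{lem:short}. By that lemma and the Key Lemma, $T^{-k}I_D(\Ob_T(x))$ tends to $\bar\lambda_D(x):=\lambda_D(x)$ for almost every nonperiodic $x$. If $x$ is periodic, then $\Ob_T(x)$ is eventually constant, so the limit is $\bar\lambda_D(x):=0$. Neither value involves the short paths or the extension of $X$. By dominated convergence, the asymptotic value exists and equals $\int_\cS\bar\lambda_D\,d\mu$.

$(ii)$ By Lemma~\ref{lem:short}, formula \eqref{eq:VW} holds on $\Ob_T(x)$, and its terms with fewer than $2n$ circle vertices are $O(T^{2n-1})$ uniformly in $x$. So $V_W$ and $V_{W^{2n}}$ have the same asymptotic value of order $2n$, and this value exists by $(i)$.

$(iii)$ The map $g$ carries a system of short paths for $X$ to one for $g_*X$, with flow boxes $g\circ\psi$. For these two systems, the closed-up orbit of $g_*X$ through $g(x)$ is $g(\Ob_T(x))$. This knot is isotopic to $\Ob_T(x)$, so $V_W$ takes the same value on both. As $g$ preserves $\mu$, the integrals in \eqref{eq:asymp} for $X$ and $g_*X$ agree for every $T$. By $(i)$ and $(ii)$, their limits do not depend on the systems used.
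\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:formula}]
If $D$ is a chord diagram of degree $n$, then off the diagonals
\[
f_D(y)=\pm\prod_{(i,j)}f_{D_1}(y_i,y_j).
\]
The product is over the chords, and the sign depends only on $D$. The diagonals are $\nu_x^{2n}$-null for almost every nonperiodic $x$. Hence \eqref{eq:lambda} gives $\bar\lambda_D=\pm\bar\lambda_{D_1}^{\,n}/(2n-1)!$ almost everywhere, both sides being zero at periodic points. Summing over the terms of $V_{W^{2n}}$ gives the formula.

If $X$ is ergodic and $\mu(\cS)=1$, then $\nu_x=\mu$ for almost every $x$. Such an $x$ is not periodic, and $\bar\lambda_{D_1}(x)=\iint f_{D_1}\,d\mu\,d\mu$ is the Gauss integral formula for $\mathscr H(X)$ \cite{Ar}.
\end{proof}

\begin{remark}\label{rem:conventions}
The Key Lemma makes no reference to short paths. So any other closing rule gives the same asymptotic values, provided that the part of $I_D$ involving the closing arc is $o(T^k)$ in $L^1(\mu)$. This is the analog of the requirement placed on short paths for the linking number \cite{Ar,Vo}. We do not claim that the geodesics of an arbitrary metric satisfy it.

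The Key Lemma also holds at periodic points. There $F$ is continuous on the $k$th power of the orbit, being a moving average of a locally integrable function, and the same proof applies with the orbit in place of $\cS$. Thus $T^{-k}J_T$ still converges if closed orbits are traversed repeatedly, although the resulting curves are not knots. Finally, integrating over all cyclic orders only replaces $\Delta$ by $[0,1]^k$.
\end{remark}

\end{document}
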